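\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bS}{\mathbb S}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\operatorname{loc}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Gaps in the branch set]{Mappings of finite distortion: gaps in the branch set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{30C65, 57M12}
\keywords{Branch set, branched cover, mappings of finite distortion, quasiregular mappings.}

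\begin{abstract}
We show that, for a branched cover of finite distortion in dimension $n\ge3$, an annulus which surrounds a branch point and contains none has Lehto integral at most a dimensional constant. We also prove a converse. Together these characterize the open sets that can contain the nonempty branch set of an entire branched cover with a given growth of the mean distortion. The converse rests on an entire quasiregular mapping of degree three whose branch set has only compact components. Finally, for $K$-quasiregular mappings in dimension three we prove that the branch set has length at least $c(K)r$ within distance $r$ of any branch point.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$ be a domain. We call $f\in W^{1,1}_{\loc}(\Omega,\R^n)$ a \emph{mapping of finite distortion} when its Jacobian $J_f$ is locally integrable and is positive at almost every point where $Df\ne0$. Its \emph{outer} and \emph{inner distortion functions} are
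\[
K_O(x,f)=\frac{|Df(x)|^n}{J_f(x)},\qquad K_I(x,f)=|Df(x)^{-1}|^nJ_f(x)
\]
where $J_f(x)>0$, and both equal $1$ elsewhere. One has $K_I\le K_O^{n-1}$. When $K_O\le K$ almost everywhere, $f$ is \emph{$K$-quasiregular}. By Reshetnyak's theorem a nonconstant quasiregular mapping is a \emph{branched cover}, that is, continuous, open and discrete. The points at which a branched cover is not locally injective form its \emph{branch set} $B_f$. General references are \cite{HK,Rickman}.

The model case is the winding map, which branches along an $(n-2)$-plane. At the other extreme, an entire quasiregular mapping without branching is a homeomorphism when $n\ge3$, by Zorich's theorem \cite{Zorich}. Heinonen \cite{ICM} drew attention to the problem of describing the sets which occur as branch sets. In this direction Kauranen, Luisto and Tengvall \cite[Theorem 1.1]{KLT} proved that the branch set of a branched cover $f\colon\R^n\to\R^n$, $n\ge3$, is empty or unbounded if $K_O(x,f)=o(\log|x|)$. They also showed that this fails for the growth $\log^{1+\eps}|x|$.

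Their proof uses the removability theorem of Agard and Marden \cite{AM}. Combined with standard weighted modulus estimates, that theorem gives the same conclusion whenever a Lehto-type integral diverges, and in particular for $K_O=O(\log|x|)$; compare Holopainen and Pankka \cite{HP} and Sevost'yanov \cite{Sev1}. We do not claim this extension as new. Such arguments, however, do not tell how sparse an unbounded branch set can be, and this is the question we answer.

Write $A(r,R)=\{r<|x|<R\}$, let $\sigma$ be the normalized surface measure of $\bS^{n-1}$, and set
\[
k(t,f)=\Bigl(\int K_I(t\theta,f)\,d\sigma(\theta)\Bigr)^{\frac1{n-1}},\qquad
m_p(t,f)=\Bigl(\int K_O(t\theta,f)^p\,d\sigma(\theta)\Bigr)^{\frac1p}.
\]
Thus $k\le m_p$ for $p\ge n-1$. Our first result replaces the condition at infinity by a condition on a single annulus.

\begin{theorem}\label{thm:Main}
For every $n\ge3$ there is a constant $C_n$ with the following property. Let $0<r<R\le\infty$, and let $f\colon B(0,R)\to\R^n$ be a branched cover whose restriction to $A(r,R)$ is a mapping of finite distortion in $W^{1,n-1}_{\loc}$. If $B_f\cap A(r,R)=\emptyset$ and
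\[
\int_r^R\frac{dt}{t\,k(t,f)}>C_n,
\]
then $f$ is injective in a neighbourhood of $\overline B(0,r)$. In particular $B_f=\emptyset$.
\end{theorem}

The Sobolev assumption is automatic when $K_O\in L^{n-1}_{\loc}$, because $|Df|^{n-1}\le K_O^{n-1}+J_f$. So, under the hypothesis of \cite{KLT}, a nonempty branch set meets $A(r,r^{1+\eps})$ for every $\eps>0$ and all large $r$. If only $K_O\le C\log|x|$ near infinity, it meets $A(r,r^\gamma)$ for every $\gamma>e^{CC_n}$ and all large $r$. For bounded distortion we find that branch sets are uniformly perfect, with no dependence on the multiplicity.

\begin{corollary}\label{coro:Main}
Let $f\colon B(x,R)\to\R^n$, $n\ge3$, be a nonconstant $K$-quasiregular mapping with $\emptyset\ne B_f\subset\overline B(x,r)$. Then $R\le e^{C_nK}r$.
\end{corollary}

The linear dependence of the exponent on $K$ is optimal; see Remark \ref{rmk:Pointwise}. For mappings that are locally injective in the whole ball, estimates like Theorem \ref{thm:Main} are known as injectivity radius theorems. They are due to Martio, Rickman and V\"ais\"al\"a \cite{MRV}, Koskela, Onninen and Rajala \cite{KOR}, and Sevost'yanov \cite{Sev2}. Here neither local injectivity nor any regularity is assumed in the inner ball.

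Our second result says that, for distortion controlled in the mean, Theorem \ref{thm:Main} is the only restriction on where the branch set can lie.

\begin{theorem}\label{thm:Char}
Let $n\ge3$ and $n-1\le p<\infty$. Let $q\colon[1,\infty)\to[1,\infty)$ be a locally bounded Borel function and $W\subset\R^n$ a nonempty open set. The following are equivalent.
\begin{itemize}
\item[(a)] There are a branched cover $f\colon\R^n\to\R^n$ of finite distortion and a constant $C$ such that $\emptyset\ne B_f\subset W$ and $m_p(t,f)\le Cq(t)$ for a.e.\ $t\ge1$.
\item[(b)] $\displaystyle\sup\Bigl\{\int_r^R\frac{dt}{t\,q(t)}: 1\le r\le R<\infty,\ W\cap A(r,R)=\emptyset\Bigr\}<\infty$.
\end{itemize}
If instead $0<p<n-1$, then \textup{(a)} holds for every $q$ and $W$.
\end{theorem}

The question studied in \cite{KLT} is the case of bounded $W$, where (b) says that $\int_1^\infty dt/(tq(t))$ converges. For unbounded $W$ there is a topological difficulty: the branch set has to be cut by infinitely many spheres. One might expect this to be impossible, and the branch set of a noninjective entire quasiregular mapping to have an unbounded component. The next theorem shows otherwise in every dimension.

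\begin{theorem}\label{thm:Example}
For every $n\ge3$ there is a Lipschitz quasiregular mapping $G\colon\R^n\to\R^n$ of degree three, with $G(e^8x)=e^8G(x)$, whose branch set consists of the origin and of one copy of $\bS^1\times\bS^{n-3}$ in each of the annuli $A(e^{4j+1/2},e^{4j+7/2})$, $j\in\Z$.
\end{theorem}

By Theorem \ref{thm:Char}, a mapping with bounded mean distortion can have its branch set inside a sequence of arbitrarily small balls. A pointwise bound is much more restrictive. In dimension three it forces the branch set to be as long as that of the winding map, up to a constant, at every place and scale.

\begin{theorem}\label{thm:Length}
For every $K\ge1$ there is $c(K)>0$ such that every nonconstant $K$-quasiregular mapping $f\colon B(x,r)\to\R^3$ with $x\in B_f$ satisfies
\[
\cH^1(B_f)\ge c(K)\,r.
\]
\end{theorem}

Hence the branch set of an entire quasiregular mapping of $\R^3$ is either empty or has at least linear length growth. The qualitative statement $\cH^1(B_f)>0$ is due to Martio and Rickman \cite{MR}.

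We finally mention Vuorinen's related question on \emph{proper} branched covers of a ball with compact branch set. It was answered for $n=3$ in \cite{KLT2}, and by Zhong \cite{Zhong} for $n\ge5$ and for quasiregular mappings when $n=4$. Our mappings need not be proper, and we do not use these results.

\section{Preliminaries}

\subsection{Notation}
Open balls and spheres are denoted by $B(a,r)$ and $S(a,r)$, and $\omega_{n-1}$ is the area of $\bS^{n-1}$. The \emph{inside} of a topological $(n-1)$-sphere in $\R^n$ is the bounded component of its complement. We put $N(f,E)=\sup_y\#(E\cap f^{-1}(y))$. The value of $C$ may change from line to line.

\subsection{Branched covers and branch sets}
Let $f\colon\Omega\to\R^n$ be a branched cover. We use the following facts from \cite[Sections I.4 and II.3]{Rickman}.

If $D\Subset\Omega$ is a domain and $y\notin f(\partial D)$, then the topological degree satisfies $|\mu(y,f,D)|\ge\#(D\cap f^{-1}(y))$. The multiplicity $N(f,\cdot)$ is finite on compact sets. A domain $U\Subset\Omega$ is \emph{normal} if $f(\partial U)=\partial f(U)$. In that case $f\colon U\to f(U)$ is proper, and every point of the dense subset $f(U)\setminus f(B_f\cap U)$ has exactly $N(f,U)$ preimages in $U$. A component $U\Subset\Omega$ of the preimage of a domain $V$ is normal, and $f(U)=V$.

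A path $\beta\colon[0,1]\to\R^n$ has a maximal lift from every point of $f^{-1}(\beta(0))$. Either this lift is defined on $[0,1]$, or it is defined on some $[0,c)$ and lies in no compact subset of $\Omega$. Lastly, if $f$ is injective on a compact subset of $\Omega\setminus B_f$, then by compactness it is injective on a neighbourhood of that set.

\begin{lemma}\label{lem:Fill}
Let $\Omega$ be convex, and let $\Sigma\subset\Omega\setminus B_f$ be a topological $(n-1)$-sphere on which $f$ is injective. If $D$ and $D'$ are the insides of $\Sigma$ and $f(\Sigma)$, then $f\colon\overline D\to\overline{D'}$ is a homeomorphism.
\end{lemma}

\begin{proof}
By convexity $\overline D\subset\Omega$. The set $f(D)$ is open and bounded, and $\partial f(D)\subset f(\Sigma)$. By the Jordan--Brouwer theorem $f(D)=D'$, so $D$ is normal. Since $f$ is injective near $\Sigma$, the points of $D'$ close to $f(\Sigma)$ have only one preimage in $D$. Hence $N(f,D)=1$.
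\end{proof}

\subsection{Paths and the modulus of path families}
The modulus $M(\Gamma)$ is the infimum of $\int\rho^n$ over the \emph{admissible} Borel functions $\rho\ge0$, those with $\int_\gamma\rho\ge1$ for all locally rectifiable $\gamma\in\Gamma$. A \emph{cap} of a sphere is the set of its points at angular distance less than $\varphi\in(0,\pi]$ from a given point of the sphere. The following is \cite[Theorem 10.2]{Vaisala}.

\begin{theorem}\label{thm:Cap}
There is $b_n>0$ such that the following holds. If $\rho\ge0$ is a Borel function with $\int_{S(a,t)}\rho^n\,d\cH^{n-1}<b_n/t$ and $H$ is a cap of $S(a,t)$, then any two distinct points of $\overline H$ are joined by a rectifiable path $\beta$ which lies in $H$, except possibly for its endpoints, and satisfies $\int_\beta\rho<1$.
\end{theorem}

Consequently, if two disjoint sets both meet $S(a,t)$ for all $t\in(r,R)$, then the family $\Gamma$ of paths joining them in $a+A(r,R)$ satisfies
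\begin{equation}\label{eq:Loewner}
M(\Gamma)\ge b_n\log(R/r).
\end{equation}
We also need a version of Poletsky's inequality. The argument is a standard one, but we include it because we do not assume $K_I\in L^1_{\loc}$.

\begin{lemma}\label{lem:Poletsky}
Let $f\in W^{1,n-1}_{\loc}(D,\R^n)$ be a local homeomorphism of finite distortion and $u\colon D\to\R$ a locally Lipschitz function. If $u$ has oscillation at least $1$ on every path of a family $\Gamma$ in $D$, then
\[
M(f\Gamma)\le\int_D|\nabla u|^nK_I(x,f)\,dx.
\]
\end{lemma}

\begin{proof}
Assume that the integral is finite. Cover $D$ by countably many balls $V_i\Subset D$ on which $f$ is injective, and put $g_i=(f|_{V_i})^{-1}$ and $v_i=u\circ g_i$. The inverse of a $W^{1,n-1}_{\loc}$ homeomorphism of finite distortion lies in $W^{1,1}_{\loc}$ and has finite distortion \cite[Theorem 1.2]{CHM}. Thus $v_i\in W^{1,1}_{\loc}$, and $\nabla v_i=0$ a.e.\ on $\{J_{g_i}=0\}$. At almost every other point $y$, the area formula shows that $u$ is differentiable and $f$ is approximately differentiable at $x=g_i(y)$, with $Dg_i(y)=Df(x)^{-1}$. There
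$|\nabla v_i(y)|^n\le|\nabla u(x)|^nK_I(x,f)J_{g_i}(y)$. By the area formula again,
\[
\int_{f(E)}|\nabla v_i|^n\le\int_E|\nabla u|^nK_I\qquad\text{for Borel sets }E\subset V_i.
\]
In particular $v_i\in W^{1,n}_{\loc}$.

Let $\rho=\sup_i\chi_{f(V_i)}|\nabla v_i|$, and partition $D$ into Borel sets $E_j\subset V_j$. If $g_i(y)\in E_j$, then $v_i=v_j$ near $y$. Hence $\rho^n\le\sum_j\chi_{f(E_j)}|\nabla v_j|^n$ a.e., and $\int\rho^n\le\int_D|\nabla u|^nK_I$. By Fuglede's theorem \cite[Section 28]{Vaisala}, outside a path family of modulus zero, $\rho$ is an upper gradient of every $v_i$ on all compact subpaths in $f(V_i)$. If $\gamma\in\Gamma$ and $f\circ\gamma$ is not exceptional, then subdividing $\gamma$ gives $\int_{f\circ\gamma}\rho\ge1$.
\end{proof}

\subsection{Quasiregular mappings}\label{sec:QR}
The following properties of a nonconstant $K$-quasiregular mapping $f$ are used only in Section \ref{sec:Length}. The constants $C$ and $\alpha>0$ depend only on $n$ and $K$.
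\begin{itemize}
\item[(Q1)] For a path family $\Gamma$ in an open set $D$ we have $M(f\Gamma)\le K^{n-1}M(\Gamma)$ and $M(\Gamma)\le KN(f,D)M(f\Gamma)$; see \cite[II.8.1 and II.2.4]{Rickman}.
\item[(Q2)] A uniformly bounded sequence of $K$-quasiregular mappings has a subsequence converging locally uniformly to a quasiregular, possibly constant, mapping; see \cite[Sections III.1 and VI.8]{Rickman}.
\item[(Q3)] If $f$ is injective on $B(x,2r)$, then it is quasisymmetric on $B=B(x,r)$, and $\diam E\le Cr(\diam f(E)/\diam f(B))^\alpha$ for $E\subset B$; see \cite[Chapters 10 and 11]{Lectures}.
\item[(Q4)] If $f$ is defined on $B(0,1)$, then $\sup_{B(0,1/2)}\log^+|f|\le C\int_{B(0,1)}\log^+|f|$. This is the local maximum estimate for the $\mathcal A$-subharmonic function $\log^+|f|$; see \cite[Chapters 3 and 14]{HKM}.
\end{itemize}

\section{Proof of Theorem \ref{thm:Main}}

We lift spherical caps, a method due to Zorich \cite{Zorich} and developed in \cite{AM,MRV}. We apply it to a sphere which encloses the image of the whole inner ball, so that the lifts never meet the branch set. By a \emph{section} over a set $H\subset\R^n$ we mean a continuous map $s\colon H\to\Omega$ with $f\circ s=\id$.

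\begin{lemma}\label{lem:Section}
Let $f\colon\Omega\to\R^n$, $n\ge3$, be a branched cover, $S$ a round sphere disjoint from $f(B_f)$, and $x\in f^{-1}(S)$. Then there is a section $s$ with $s(f(x))=x$ which is defined either on all of $S$, or on a cap $H$ centred at $f(x)$ in such a way that $s$ has no cluster value in $\Omega$ at some point of $\overline H\setminus H$.
\end{lemma}

\begin{proof}
The map $f$ is locally injective at every point of $f^{-1}(S)$. So two sections over a connected subset of $S$ coincide if they agree at one point. It follows that there is a largest cap $H$ centred at $f(x)$ which carries a section $s$ through $x$.

Suppose that $s$ has a cluster value $z\in\Omega$ at each $y\in\overline H\setminus H$. Then $f(z)=y$, and $f$ has a local inverse taking $y$ to $z$ on a small ball $B_y$ about $y$. This inverse agrees with $s$ at some point of $H\cap B_y$. Since $n\ge3$, the set $H\cap B_y$ is connected, and the two agree on all of it. Thus $s$ extends to a section over $\overline H$. Now $f$ is injective near $s(\overline H)$, so $s$ extends to a neighbourhood of $\overline H$. The maximality of $H$ forces $\overline H=S$.
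\end{proof}

The next proposition is a quantitative counterpart of the theorem of Agard and Marden. It has no analytic hypothesis.

\begin{proposition}\label{prop:Modulus}
Let $\Omega\subset\R^n$, $n\ge3$, be a convex domain, $f\colon\Omega\to\R^n$ a branched cover, and $E\subset\Omega$ a nondegenerate continuum containing $B_f$. Let $\Gamma$ consist of the paths $\gamma\colon[0,1)\to\Omega$ with $\gamma^{-1}(E)=\{0\}$ which lie in no compact subset of $\Omega$. If
\[
M(f\Gamma)<c_n:=2^{-n-1}b_n,
\]
then $f$ is injective in a neighbourhood of $E$.
\end{proposition}

\begin{proof}
As $f$ is discrete, $f(E)$ is nondegenerate. After a similarity of the target we have $0,a\in f(E)\subset\overline B(0,1)$ with $|a|=1$. Take $\rho$ admissible for $f\Gamma$ with $\int\rho^n<c_n$. By Fubini's theorem, about any centre there is a sphere of some radius $t\in(1,2)$ over which the integral of $(2\rho)^n$ is less than $b_n/2<b_n/t$. On such a sphere Theorem \ref{thm:Cap} provides paths of $\rho$-length less than $1/2$. Choose such spheres $S'$ about $-a$ and $S=\partial B$ about $0$.

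The sphere $S'$ separates $0$ from $a$, so it meets $f(E)$. It also contains a point outside $\overline B$. Joining these two points and passing to a subpath, we get $\beta\colon[0,1]\to\overline B$ with
\[
\beta^{-1}(f(E))=\{0\},\qquad\beta^{-1}(S)=\{1\},\qquad\int_\beta\rho<\tfrac12.
\]
Let $\gamma$ be a maximal lift of $\beta$ from a point of $E$. It is defined on all of $[0,1]$, since otherwise it would belong to $\Gamma$, up to parametrization, and $\rho$ would not be admissible. Apply Lemma \ref{lem:Section} to $S$ and $x=\gamma(1)$.

Suppose that $s$ is defined on a cap $H$ and has no cluster value in $\Omega$ at $y\in\overline H\setminus H$. Join $f(x)$ to $y$ in $H$ by a path $\beta'$ of $\rho$-length less than $1/2$. Then $\gamma$ followed by $s\circ\beta'|_{[0,1)}$ is a path of $\Gamma$ whose image has $\rho$-length less than $1$. This is impossible, so $s$ is defined on $S$.

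Let $D$ be the inside of $s(S)$. By Lemma \ref{lem:Fill}, $f\colon\overline D\to\overline B$ is a homeomorphism. Since $f$ is injective near $x$, we have $\gamma(\tau)=(f|_{\overline D})^{-1}(\beta(\tau))\in D$ for $\tau<1$ close to $1$. The connected set $E\cup\gamma([0,1))$ is mapped into $B$, so it avoids $\partial D$. Therefore $E\subset D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Main}]
Put $C_n=(\omega_{n-1}/c_n)^{1/(n-1)}$. Choose $R'<R$ such that $L=\int_r^{R'}dt/(tk(t,f))>C_n$, and define on $A(r,R)$
\[
u(x)=\frac1L\int_r^{\min\{|x|,R'\}}\frac{dt}{t\,k(t,f)}.
\]
This function is Lipschitz because $k\ge1$. Let $\Gamma$ be the family of Proposition \ref{prop:Modulus} for $E=\overline B(0,r)$ and $\Omega=B(0,R)$. With their initial points removed, these paths lie in $A(r,R)$, and $u$ has oscillation $1$ on each. By Lemma \ref{lem:Poletsky} and polar coordinates,
\[
M(f\Gamma)\le\int_{A(r,R)}|\nabla u|^nK_I=\omega_{n-1}L^{1-n}<c_n;
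\]
the spheres with $k=\infty$ contribute nothing, as $\nabla u=0$ a.e.\ on their union. Proposition \ref{prop:Modulus} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro:Main}]
Translate $x$ to the origin and note that $k\le K$.
\end{proof}

\section{Branched covers with gaps in the branch set}

We first cut the axis of the three-fold winding map of $\R^3$ into a row of circles. We then pass to all dimensions, and finally move the pieces of the branch set into a given open set. The first step was suggested by Montesinos's local modifications of three-fold covers, but it is carried out directly. For other self-similar branched covers built from piecewise linear (PL) blocks, see Heinonen and Rickman \cite{HR}.

\subsection{Construction in $\R^3$}
Write points of $\R^3$ as $(z,t)=(x,y,t)$, and let $\|z\|=\max\{|x|,|y|\}$. Parametrize the square $\|z\|=1$ counterclockwise by arc length $\ell\in\R/8\Z$, starting at $(1,0)$. Let $w\colon\R^2\to\R^2$ be the positively homogeneous map which acts on this square by $\ell\mapsto3\ell$. It is a PL winding map, and it commutes with the reflections in both axes.

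\begin{lemma}\label{lem:Model}
There is a PL map $g\colon\R^3\to\R^3$, with positive Jacobian on every $3$-simplex, such that
\begin{itemize}
\item[(i)] $g(z,t)=(w(z),t)$ for $\|z\|\ge1$;
\item[(ii)] $g$ commutes with the translation $t\mapsto t+8$;
\item[(iii)] $B_g$ consists of one polygonal Jordan curve in each of the sets $\{|z|\le\frac12,\ |t-4j-2|\le1\}$, $j\in\Z$.
\end{itemize}
\end{lemma}

\begin{proof}
We use two elementary facts \cite{RS}. Gluing two PL $d$-balls along a PL $(d-1)$-ball in their boundaries gives a PL ball. A PL homeomorphism between the boundaries of two PL balls extends to a PL homeomorphism of the balls.

\emph{Step 1: a slit ball.} Let $I=[-2,2]$ and
\[
Q_1=[0,1]^2\times I,\qquad Q_2=[-1,0]\times[0,1]\times I,\qquad Q_3=[-1,0]^2\times I.
\]
Consider the closed triangles
\begin{align*}
T_-&=\operatorname{conv}\{(0,0,1),(0,0,-2),(0,\tfrac12,-2)\}\subset Q_1\cap Q_2,\\
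T_+&=\operatorname{conv}\{(0,0,-1),(0,0,2),(-\tfrac12,0,2)\}\subset Q_2\cap Q_3,
\end{align*}
with hypotenuses $e_-$ and $e_+$. Take disjoint copies of the three boxes. Glue $Q_1$ to $Q_2$ along the closure of $(Q_1\cap Q_2)\setminus T_-$, and $Q_2$ to $Q_3$ along the closure of $(Q_2\cap Q_3)\setminus T_+$. These two pentagons are disjoint, since they meet the $t$-axis in $[1,2]$ and $[-2,-1]$ respectively. The result is a PL $3$-ball $P$ with a natural projection $\pi\colon P\to\R^3$.

The sphere $\partial P$ is the union of five discs. Three of them are the top, the bottom, and the outer wall over $\|z\|=1$. The other two are as follows.
\begin{itemize}
\item The disc $F_x$ lies over $\{x=0\}$. It consists of the copies of $T_-$ in $Q_1$ and $Q_2$, which meet along $e_-$, and of the face $\{x=0\}$ of $Q_3$, which meets the copy in $Q_2$ along the axial segment $[-2,-1]$.
\item The disc $F_y$ lies over $\{y=0\}$. It consists of the copies of $T_+$ in $Q_3$ and $Q_2$, which meet along $e_+$, and of the face $\{y=0\}$ of $Q_1$, which meets the copy in $Q_2$ along the axial segment $[1,2]$.
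\end{itemize}
The five discs fit together like the faces of a triangular prism. The edge $F_x\cap F_y$ is a zigzag over the $t$-axis. It rises in $Q_1$ from $t=-2$ to a point $a_-$ with $t=1$, descends in $Q_2$ to a point $a_+$ with $t=-1$, and rises in $Q_3$ to $t=2$. The segment $e_-$ is a chord of $F_x$ from $a_-$ to an interior point of the bottom edge. The segment $e_+$ is a chord of $F_y$ from $a_+$ to an interior point of the top edge. What matters is that $a_-$ comes before $a_+$ along the zigzag.

\emph{Step 2: straightening.} Regard $Q=[0,1]^2\times I$ also as a triangular prism, with lateral faces $\{x=0\}$, $\{y=0\}$ and $\{\|z\|=1\}$. In the first two faces take the chords
\[
d_-=[(0,0,-1),(0,\tfrac12,-2)],\qquad d_+=[(0,0,1),(\tfrac12,0,2)].
\]
By Step 1, the cell decompositions of $\partial Q$ and $\partial P$, subdivided by the chords, are isomorphic. Extending over edges, then faces, and then the interior, we obtain a PL homeomorphism $\psi\colon Q\to P$ with $\pi\circ\psi=w\times\id$ on the outer wall. It takes top to top, bottom to bottom, $\{x=0\}$ to $F_x$, $\{y=0\}$ to $F_y$, and $d_\pm$ to $e_\pm$.

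\emph{Step 3: reflection.} Put $g=\pi\circ\psi$ on $Q$. Call the planes $x=0$, $y=0$ and $t=\pm2$ mirrors. The part of $Q$ in a mirror is mapped into the same mirror. So $g$ extends to $\{\|z\|\le1\}$ as a map commuting with the four reflections, and then to $\R^3$ by (i). It is PL, nondegenerate on simplices, and satisfies (ii).

Let $b\in Q\setminus(d_-\cup d_+)$. Then $\psi(b)$ lies either in only one of the boxes, or in a gluing pentagon but not in the adjacent triangle. In both cases $g$ maps a neighbourhood of $b$ in $Q$ homeomorphically onto a neighbourhood of $g(b)$ in one of the Euclidean boxes $Q_i$, $Q_1\cup Q_2$, $Q_2\cup Q_3$. Apart from the outer wall, the faces of this box through $g(b)$ correspond exactly to the mirrors through $b$. Hence the reflected copies of the image neighbourhood fit together without overlap. Since $g$ also preserves both sides of the outer wall, it is injective near $b$.

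On the other hand, $\pi$ identifies the two copies of $T_\pm$, so $g$ is not injective near any point of $d_\pm$. Thus $B_g$ is the union of the reflected copies of $d_\pm$. These form the rhombi
\[
\{y=0,\ 2|x|+|t-2|=1\},\qquad\{x=0,\ 2|y|+|t+2|=1\}
\]
and their translates by $8\Z$, which proves (iii). Finally, $\R^3\setminus B_g$ is connected, so the Jacobian has constant sign. By (i) it is positive.
\end{proof}

\subsection{Extension to all dimensions}

\begin{proof}[Proof of Theorem \ref{thm:Example}]
Write points of $\R^n$ as $(\zeta,\xi)\in\R^2\times\R^{n-2}$, and consider the diffeomorphism
\[
\Theta\colon\R^2\times\R\times\bS^{n-3}\to\{\xi\ne0\},\qquad\Theta(z,t,\theta)=e^t(z,\theta).
\]
Define $G=\Theta\circ(g\times\id)\circ\Theta^{-1}$ on $\{\xi\ne0\}$. By (i), $G(\zeta,\xi)=(w(\zeta),\xi)$ when $\|\zeta\|\ge|\xi|$, and we use this formula also for $\xi=0$. By (ii), $G(e^8x)=e^8G(x)$.

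Away from the origin, $G$ is locally Lipschitz and $J_G$ is locally bounded below by a positive constant. Self-similarity makes both bounds uniform, so $G$ is Lipschitz and quasiregular. It is proper, since it is self-similar and vanishes only at $0$. A point $(\zeta,0)\ne0$ has three preimages, none of them a branch point, so the degree is three. The branch set is $\{0\}\cup\Theta(B_g\times\bS^{n-3})$. As $t\le\log|\Theta(z,t,\theta)|\le t+\frac18$ for $|z|\le\frac12$, the claim follows from (iii).
\end{proof}

\subsection{Placing the branch set}
We use the following fact several times. If $Z$ is a compact subset and $V$ a nonempty open subset of a manifold diffeomorphic to $\R^n$, then some compactly supported diffeomorphism $\chi$ satisfies $Z\subset\chi(V)$. Indeed, a radial expansion about a point of $V$ will do.

\begin{lemma}\label{lem:Shrink}
Let $\lambda$ be a positive integer power of $e^8$, let $A=A(1,\lambda)$, and let $1\le p<\infty$. There is a constant $C$ such that for all $a\in A(2,\lambda/2)$ and $\eps\in(0,1)$ there is a bi-Lipschitz homeomorphism $\psi$ of $\overline A$, equal to the identity on $\partial A$, with
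\[
B_G\cap A\subset\psi(B(a,\eps))\quad\text{and}\quad m_p(t,\psi)\le C\ \text{ for a.e.\ }t\in(1,\lambda).
\]
\end{lemma}

\begin{proof}
The set $Z=B_G\cap A$ is compact and misses any ray from $0$ in the plane $\{\xi=0\}$. The complement of such a ray in $A$ is diffeomorphic to $\R^n$. Take a finite $\frac14$-net $\{a_i\}$ of $A(2,\lambda/2)$ and diffeomorphisms $\chi_i$, compactly supported in $A$, with $Z\subset\chi_i(B(a_i,\frac14))$. Given $a$, we have $Z\subset\chi_i(B(a,\frac12))$ for some $i$.

Let $\phi$ be the radial map about $a$ which changes the distance $s$ to $(1+s^{1/p})/2$ for $\eps\le s\le1$, is a similarity for $s\le\eps$, and is the identity for $s\ge1$. Then $\phi(B(a,\eps))\supset B(a,\frac12)$. For $\eps<s<1$ its outer distortion is the ratio of the tangential to the radial stretching, which is $p(1+s^{-1/p})$. Hence $\psi=\chi_i\circ\phi$ satisfies $K_O(x,\psi)^p\le C(1+|x-a|^{-1})$, with $C$ independent of $a$ and $\eps$. Since $n-1>1$, the means of the right-hand side over the spheres $S(0,t)$, $1<t<\lambda$, are uniformly bounded.
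\end{proof}

For $q$ as in Theorem \ref{thm:Char} we use the usual extremal map for the Lehto integral, as in \cite{Sev2}. Let $h_q(x)=x$ for $|x|\le1$ and
\[
h_q(x)=\frac{x}{|x|}\exp\int_1^{|x|}\frac{dt}{t\,q(t)}\qquad\text{for }|x|>1.
\]
This is a locally bi-Lipschitz homeomorphism of $\R^n$ onto a ball $B(0,R_q)$, where $R_q\le\infty$. It satisfies $K_O(x,h_q)=q(|x|)$ for a.e.\ $x$ with $|x|>1$.

\begin{proof}[Proof of Theorem \ref{thm:Char}]
\emph{(a) implies (b).} Outside the closed unit ball $K_O\in L^{n-1}_{\loc}$ and $k\le Cq$. Choose $r_0\ge1$ such that $\overline B(0,r_0)$ meets $B_f$. By Theorem \ref{thm:Main}, every integral in (b) is at most $\log r_0+CC_n$.

\emph{(b) implies (a) when $q\equiv1$.} We arrange in addition that the branch set meets a prescribed ball $B_0\subset W$. By (b), if $\lambda$ is a large power of $e^8$, then for every $j\ge0$ the set $\lambda^{-j}W$ contains a ball $B(a_j,\eps_j)$ with $a_j\in A(2,\lambda/2)$ and $\eps_j<1$. Let $\psi_j$ be given by Lemma \ref{lem:Shrink}. Define $\Psi(x)=\lambda^j\psi_j(\lambda^{-j}x)$ on $\lambda^j\overline A$, and $\Psi=\id$ on the unit ball. Then $G\circ\Psi$ is locally quasiregular, its means $m_p$ are bounded, and its branch set lies in $W\cup B(0,1)$.

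Choose $J\ge0$ with $B_0\subset B(0,\lambda^J)$. The part of this branch set in $B(0,\lambda^J)$ is compact and nonempty. It is contained in $\chi(B_0)$ for a diffeomorphism $\chi$ compactly supported in $B(0,\lambda^J)$. The map $F=G\circ\Psi\circ\chi$ is as required.

\emph{(b) implies (a) in general.} The open set $W'=h_q(W)\cup\{|x|>R_q\}$ satisfies (b) for the constant function $1$. Take $F$ as above for $W'$, with $B_0\subset h_q(W)$, and let $f=F\circ h_q$. Then $\emptyset\ne B_f\subset W$. Since $h_q$ is radial and $K_O$ is submultiplicative, $m_p(t,f)\le Cq(t)$ for a.e.\ $t\ge1$.

\emph{The case $p<n-1$.} Fix $\eps\in(0,1)$ with $p(1+\eps)<n-1$. We use the Mercator coordinates $\theta(u,\omega)=(\omega/\cosh u,\tanh u)$ on $\bS^{n-1}$, where $u\in\R$ and $\omega\in\bS^{n-2}$. Let $h=\id$ on the unit ball, and for $t\ge0$ let
\[
h(e^t\theta(u,\omega))=\varrho\,\theta(v,\omega),
\]
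where
\[
\varrho=\tfrac12(3-e^{-t}),\qquad v=u-t-(1-\eps)\nu,\qquad\nu=\min\{u^+,t/\eps\}.
\]
Extended by continuity to the polar axis, $h$ is a homeomorphism of $\R^n$ onto $B(0,\frac32)$.

Put $\Lambda=\varrho\cosh u/\cosh v$. In the natural orthonormal frames $e^tDh$ is triangular. Its diagonal entries are $e^{-t}/2$, $\Lambda\partial_uv$, and $n-2$ copies of $\Lambda$. Its only other entry, $\varrho\,\partial_tv/\cosh v$, has absolute value at most $\Lambda/\eps$. Moreover $\eps\le\partial_uv\le1$, and $\Lambda$ is comparable to $e^{|u|-|v|}=e^{(1+\eps)\nu-t}$. So $h$ is locally bi-Lipschitz and
\[
K_O(\cdot,h)\le C\Lambda e^t\le C(\cosh u)^{1+\eps}.
\]
The surface element of $\bS^{n-1}$ is $(\cosh u)^{1-n}\,du\,d\omega$, so the means $m_p(\cdot,h)$ are bounded. As $\frac32<e^{1/2}$, the branch set of $G\circ h$ is the nonempty compact set $B_G\cap B(0,1)$. Precomposing with a compactly supported diffeomorphism moves it into $W$ and keeps the means bounded.
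\end{proof}

\begin{remark}\label{rmk:Pointwise}
Theorem \ref{thm:Main} is sharp also for pointwise bounds, up to the value of $C_n$. If $R_q<\infty$, then $G(h_q/R_q)$ has a nonempty compact branch set. If $R_q=\infty$, then the branch set of $G\circ h_q$ contains $0$ and misses infinitely many disjoint annuli with $\int dt/(tq(t))=1$. Both maps satisfy $K_O\le C(n)q(|x|)$ for $|x|>1$. Constant functions $q$ show that the exponent in Corollary \ref{coro:Main} has the right order as $K\to\infty$.
\end{remark}

\section{Proof of Theorem \ref{thm:Length}}\label{sec:Length}

In this section $n=3$. We first prove the estimate with a constant depending on the multiplicity, and then remove this dependence. As in \cite{MR,KLT2}, the topological input comes from the work of Papakyriakopoulos. We use the sphere theorem in the form \cite[Theorem 4.3]{Hempel}: if $M$ is a connected orientable $3$-manifold and $\mathcal N$ is a proper $\pi_1(M)$-invariant subgroup of $\pi_2(M)$, then some embedded sphere in $M$ represents a class outside $\mathcal N$.

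\begin{lemma}\label{lem:Sphere}
Let $f$ be a branched cover of a ball into $\R^3$, and let $U$ be a normal domain such that $f(U)$ is a ball. If $x\in B_f$ and $\overline B(x,t)\subset U$, then $f(S(x,t))$ meets $Y=f(B_f\cap U)$.
\end{lemma}

\begin{proof}
Suppose not, and let $M$ be the component of the open set $f(U)\setminus Y$ containing $f(S(x,t))$. Since $\mu(f(x),f,B(x,t))\ne0$, the kernel of $\pi_2(M)\to H_2(\R^3\setminus\{f(x)\})$ is a proper $\pi_1(M)$-invariant subgroup. So there is an embedded sphere $\Sigma\subset M$ with $f(x)$ in its inside.

The set $U\cap f^{-1}(\Sigma)$ is a finite covering space of $\Sigma$. It is therefore a union of finitely many disjoint spheres, each avoiding $B_f$ and mapped injectively. Their union separates $x$ from $\partial U$, hence from infinity. By the Mayer--Vietoris sequence, one of these disjoint spheres does so alone. By Lemma \ref{lem:Fill}, $f$ is injective near $x$, a contradiction.
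\end{proof}

The next lemma is an estimate of a familiar type for mappings of bounded multiplicity; compare \cite{MSV}.

\begin{lemma}\label{lem:Normal}
For all $K$ and $N$ there is $L>1$ with the following property. If $f$ is $K$-quasiregular near $\overline B(x,Lr)$ and $N(f,B(x,Lr))\le N$, then there is a normal domain $U$ such that $\overline B(x,r)\subset U\subset B(x,Lr)$ and $f(U)$ is a ball.
\end{lemma}

\begin{proof}
Write $L=l^2$ and normalize so that $x=f(x)=0$, $r=1$ and $\max_{\overline B(0,1)}|f|=1$. Choose $a\in f(\overline B(0,1))$ with $|a|=1$. By \eqref{eq:Loewner}, applied to the spheres $S(-2a,t)$ with $2<t<3$, the paths from $f(\overline B(0,1))$ to $S(0,3)$ have modulus at least $b_3\log\frac32$. If $|f|<3$ on $B(0,l)$, each of them has a subpath which lifts to a path crossing $A(1,l)$. Then (Q1) gives $b_3\log\frac32\le4\pi K^2(\log l)^{-2}$, which is false for large $l$. By the maximum principle, $\{|f|\ge3\}$ therefore meets $S(0,t)$ for all $t\in(l,l^2)$.

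Let $U$ be the component of $\{|f|<2\}$ containing $\overline B(0,1)$. If $U\not\subset B(0,L)$, then $U$ meets all these spheres too. Then \eqref{eq:Loewner} and (Q1) give $b_3\log l\le4\pi KN(\log\frac32)^{-2}$, which is again false for large $l$.
\end{proof}

\begin{proposition}\label{prop:Bounded}
For all $K$ and $N$ there is $\theta_N=\theta_N(K)>0$ such that $\cH^1(B_f)\ge\theta_Nr$ whenever $f\colon B(x,r)\to\R^3$ is $K$-quasiregular, $x\in B_f$ and $N(f,B(x,r))\le N$.
\end{proposition}

\begin{proof}
We use induction on $N$. The case $N=1$ is vacuous, and we set $\theta_1=1$. Let $N\ge2$, take $L$ from Lemma \ref{lem:Normal}, and normalize $x=0$ and $r=2L$. There is a normal domain $U$, mapped onto a ball, with $\overline B(0,1)\subset U\subset B(0,L)$. By Lemma \ref{lem:Sphere}, the set $X=f^{-1}(f(B_f\cap U))$ meets $S(0,t)$ for every $t\in(0,1)$.

For $z\in B_f\cap U$, let $s(z)$ be the largest $s\in[0,1]$ such that $N(f,B(z,s))\le N-1$. By induction,
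\begin{equation}\label{eq:Induction}
\cH^1\bigl(B_f\cap B(z,s(z))\bigr)\ge\theta_{N-1}s(z).
\end{equation}
If $s(z)=1$ for some $z$, we are done. Otherwise fix $z$ and let $s(z)<s<1$. Take a normal domain $V$ with $B(z,s)\subset V\subset B(z,Ls)$. Then $N(f,V)=N$, so a dense set of points of $f(V)$ have $N$ preimages in $V$, and hence none elsewhere. Since $f$ is open, no point outside $\overline V$ is mapped into $f(V)$. Letting $s\downarrow s(z)$, we get $f^{-1}(f(z))\subset\overline B(z,Ls(z))$.

Thus $X$ is covered by $B_f$ and by the balls $\overline B(z,Ls(z))$ with $s(z)>0$. By the $5r$-covering theorem there are disjoint such balls, with centres $z_i$, whose fivefold enlargements cover $X\setminus B_f$. Projecting by $x\mapsto|x|$ and using \eqref{eq:Induction}, we obtain
\[
1\le\cH^1(B_f)+10L\sum_is(z_i)\le\bigl(1+10L/\theta_{N-1}\bigr)\cH^1(B_f).\qedhere
\]
\end{proof}

To remove the multiplicity, we show that a branch set which is small at all scales forces a doubling estimate.

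\begin{lemma}\label{lem:Doubling}
Let $f\colon B(0,4)\to\R^3$ be nonconstant and $K$-quasiregular, with $0\in B_f$. Suppose that for each $s\in(0,1]$ the set $B_f\cap B(0,2)$ can be covered by at most $8/s$ balls of radius $2s$. Then
\[
\sup_{B(0,1/2)}|f|\le C(K)\sup_{B(0,1/4)}|f|.
\]
\end{lemma}

\begin{proof}
Let $d(x)=\dist(x,B_f)$, so that $d(x)\le|x|$. By assumption the set $\{x\in B(0,1):d(x)\le s\}$ has measure at most $Cs^2$. Hence $\int_{B(0,1)}d^{-1}\le C$.

Let $x\in B(0,1)\setminus B_f$. By Theorem \ref{thm:Main}, $f$ is injective on $B(x,2\kappa d(x))$ for some $\kappa=\kappa(K)\in(0,\frac12)$. Put $D_x=B(x,\kappa d(x))$ and $m=\sup_{D_x}|f|$, and let
\[
E_j=\{z\in D_x:e^{-j-1}m<|f(z)|\le e^{-j}m\},\qquad j\ge0.
\]
If $j\ge1$ and $E_j\ne\emptyset$, then $\diam f(D_x)\ge m/2$. So (Q3) gives $\diam E_j\le Ce^{-\alpha j}d(x)$, and this is trivially true for $j=0$ as well. By injectivity and a change of variables, $\int_{E_j}|Df|^3|f|^{-3}\le4\pi K$. H\"older's inequality now yields
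\[
\int_{D_x}\frac{|Df|}{|f|}\le C\sum_{j\ge0}|E_j|^{2/3}\le Cd(x)^2\le C\int_{B(0,1)\cap\frac15D_x}d^{-1}.
\]
Cover $B(0,1)\setminus B_f$ by countably many balls $D_{x_i}$ such that the balls $\frac15D_{x_i}$ are disjoint. Summing, we get $\int_{B(0,1)}|Df|/|f|\le C$.

Normalize $\sup_{B(0,1/4)}|f|=1$. Then $\log^+|f|$ vanishes on $B(0,\frac14)$, so the Poincar\'e inequality gives $\int_{B(0,1)}\log^+|f|\le C$. The lemma follows from (Q4).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Length}]
Suppose that the theorem fails for some $K$. Then there are nonconstant $K$-quasiregular maps $f_j$ on $B(0,1)$ with $0\in B_{f_j}$ and $\cH^1(B_{f_j})\to0$. Let
\[
\tau_j=\inf\Bigl\{\frac{\cH^1(B_{f_j}\cap B(z,s))}{s}:z\in B_{f_j},\ s>0,\ B(z,s)\subset B(0,\tfrac12)\Bigr\}.
\]
Then $\tau_j\to0$. Also $\tau_j>0$ by Proposition \ref{prop:Bounded}, since $N(f_j,B(0,\frac12))<\infty$. Choose a ball for which the quotient is less than $2\tau_j$, restrict $f_j$ to it, and rescale it to $B(0,4)$. For the new maps, still called $f_j$, we have $0\in B_{f_j}$ and
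\[
\cH^1(B_{f_j})<8\tau_j,\qquad\cH^1(B_{f_j}\cap B(z,s))\ge\tau_js
\]
for $z\in B_{f_j}\cap B(0,2)$ and $s\le1$. A maximal $2s$-separated subset of $B_{f_j}\cap B(0,2)$ therefore has at most $8/s$ points, and Lemma \ref{lem:Doubling} applies.

Normalize $f_j(0)=0$ and $\sup_{B(0,1/4)}|f_j|=1$. By Lemma \ref{lem:Doubling} and (Q2), a subsequence converges locally uniformly in $B(0,\frac12)$ to a nonconstant quasiregular map $f$ with $f(0)=0$. Choose $0<\delta<t<\frac12$ and $\eta>0$ such that $|f|>2\eta$ on $S(0,t)$ and $|f|<\eta$ on $\overline B(0,\delta)$. For large $j$ we have $|f_j|<\eta$ on $B(0,\delta)$ and
\[
\mu(y,f_j,B(0,t))=\mu(0,f,B(0,t))=:N\qquad\text{for }|y|<\eta.
\]
Hence $N(f_j,B(0,\delta))\le N$. Proposition \ref{prop:Bounded} gives $8\tau_j\ge\theta_N\delta$, which contradicts $\tau_j\to0$.
\end{proof}

\section{Final remarks}

Round annuli are not essential in Theorem \ref{thm:Main}. Let $f$ be a branched cover of a convex domain $\Omega$, with nonempty branch set contained in a nondegenerate continuum $E\subset\Omega$. Suppose that $f$ has finite distortion and lies in $W^{1,n-1}_{\loc}$ outside $E$. Proposition \ref{prop:Modulus} and Lemma \ref{lem:Poletsky} give
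\[
\int_{\Omega\setminus E}|\nabla u|^nK_I(x,f)\,dx\ge c_n
\]
for every Lipschitz function $u$ with compact support in $\Omega$ and $u=1$ on $E$. So the $K_I$-weighted capacity of $E$, which vanishes under a parabolicity assumption, is in fact bounded below by a dimensional constant.

Theorem \ref{thm:Char} covers all finite $p$, and it does not extend to $p=\infty$. The union of the unit balls centred at the points $(2^j,0,\dots,0)$, $j\ge1$, satisfies (b) for $q\equiv1$. By Corollary \ref{coro:Main}, it contains no nonempty branch set of an entire quasiregular mapping. We do not know a characterization for $p=\infty$. We have also not determined the best value of $C_n$, and our proof gives no explicit value for $c(K)$.

\end{document}
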